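\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Optimal couplings of Gaussian measures in the sense of Gromov--Wasserstein}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ and $\nu$ be probability measures on $\R^m$ and $\R^n$. The quadratic Gromov--Wasserstein problem asks for the couplings of $\mu$ and $\nu$ that distort squared distances the least. For Gaussian measures, Delon, Desolneux and Salmona found the best Gaussian coupling, a linear map matching the principal axes, and left the unrestricted problem open.

We prove that a Gaussian coupling is optimal only when the two measures differ by a similarity. If $m>n$, every optimal coupling is induced by a map, which is never continuous. We determine this map for isotropic Gaussians of any two dimensions, and for an arbitrary Gaussian against a one-dimensional one. If $m=n$, we show that a Gaussian measure admits no optimal map at all to an open and dense set of targets with positive density. We also obtain compactly supported examples, whose existence Dumont, Lacombe and Vialard predicted on numerical grounds.
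\end{abstract}

\section{Introduction}

\noindent\textbf{The Gromov--Wasserstein problem. }Let $\mu$ and $\nu$ be probability measures on $\R^m$ and $\R^n$, $m\geq n\geq 1$, with finite fourth moments. A \emph{coupling} is a measure $\pi$ on $\R^m\times\R^n$ with marginals $\mu$ and $\nu$. It is \emph{induced by a map} $T$ if $\pi=(\mathrm{id},T)_{\#}\mu$. We call a coupling \emph{optimal} if it minimizes the distortion
\[
\dis(\pi)=\iint\left(|x-\bar x|^2-|y-\bar y|^2\right)^2d\pi(x,y)\,d\pi(\bar x,\bar y),
\]
and we call a map optimal if it induces an optimal coupling. The minimum $GW^2(\mu,\nu)$ is the square of the quadratic Gromov--Wasserstein distance of M\'emoli \cite{Memoli} and Sturm \cite{Sturm}. It compares distributions that do not lie in a common space.

Unlike the problem of Monge and Kantorovich, this one is not convex, and few exact solutions are known. Sturm \cite[Theorem 9.21]{Sturm} solved it for rotationally invariant densities with $m=n$. Arya, Auddy, Clark, Lim, M\'emoli and Packer \cite{Arya} solved it for the uniform measures on two spheres. Recently Nguyen \cite{Nguyen} treated spheres with their geodesic distances.

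\bigskip

\noindent\textbf{Couplings of two Gaussian measures. }Let $\mu$ and $\nu$ be centered Gaussian measures with covariances $\diag(a_1,\dots,a_m)$ and $\diag(b_1,\dots,b_n)$, where the entries are positive and nonincreasing. Linear algebra offers a natural candidate for the optimal map,
\[
x\longmapsto\left(\sqrt{b_1/a_1}\,x_1,\dots,\sqrt{b_n/a_n}\,x_n\right).
\]
Delon, Desolneux and Salmona \cite{DDS} proved that it is the best among the Gaussian couplings. With $b_i=0$ for $i>n$, this gives
\begin{equation}\label{bound}
GW^2(\mu,\nu)\leq 4\Big(\sum_i(a_i-b_i)\Big)^2+8\sum_i(a_i-b_i)^2 .
\end{equation}
They also proved that it is optimal among all couplings if the covariances are proportional, and that it solves the simpler problem in which inner products replace squared distances. In the remaining cases they gave bounds and numerical experiments. Our first result decides when the algebraic solution is the true one.

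\begin{theorem}\label{gauss}
Let $\mu$ and $\nu$ be Gaussian measures as above.

\emph{(a)} There is an optimal coupling that is Gaussian, or equivalently \eqref{bound} is an equality, if and only if $m=n$ and $b_i/a_i$ does not depend on $i$.

\emph{(b)} If $m>n$, then every optimal coupling is induced by a map, and no optimal map is continuous.
\end{theorem}

The second result gives the solution when $\nu$ is isotropic and the largest variance of $\mu$ has multiplicity at least $n$. This includes two isotropic Gaussians of different dimensions. For $n=1$ it is no restriction at all. Dilating either space does not affect optimality (see \eqref{J}), so we may assume that
\begin{equation}\label{normal}
m>n,\qquad 1=a_1=\dots=a_n\geq a_{n+1}\geq\dots\geq a_m>0 .
\end{equation}
We write $x=(x',x'')\in\R^n\oplus\R^{m-n}$. We denote by $E$ the span of the basis vectors $e_i$ with $a_i=1$, and let the orthogonal group $O(E)$ act trivially on $E^\perp$.

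\begin{theorem}\label{explicit}
Let $\mu$ satisfy \eqref{normal} and let $\nu$ be the standard Gaussian measure on $\R^n$. For $\lambda,t>0$ define the number $\kappa_\lambda(t)$ by
\begin{equation}\label{kappa}
\mu\left\{x:\ |x|^2+2\lambda|x'|/t\leq\kappa_\lambda(t)\right\}=\nu\{y:\ |y|\leq t\}.
\end{equation}
For $x'\neq0$, the equation $\kappa_\lambda(t)=|x|^2+2\lambda|x'|/t$ has a unique root $t=\tau_\lambda(x)$, and there is exactly one $\lambda>0$ with $\int|x'|\,\tau_\lambda\,d\mu=n\lambda$. For this $\lambda$, the optimal couplings of $\mu$ and $\nu$ are precisely those induced by the maps $T\circ O$, where $O\in O(E)$ and
\[
T(x)=\tau_\lambda(x)\,\frac{x'}{|x'|}.
\]
\end{theorem}

In particular, by \eqref{J}, the distance between the standard Gaussian measures of dimensions $m>n$ is given by
\[
GW^2(\mu,\nu)=4\Big(m^2+n^2-mn+2m+2n-2n\lambda^2-\int|x|^2\tau_\lambda^2\,d\mu\Big).
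\]

\bigskip

\noindent\textbf{Existence of optimal maps. }By Brenier's theorem \cite{Brenier}, classical optimal transport from a measure with a density is given by a map. For the present problem, Dumont, Lacombe and Vialard \cite{DLV} proved the following, for compactly supported measures with $\mu$ absolutely continuous. Some optimal coupling lies on the union of two graphs, and one graph suffices under a rank condition that holds when $m\geq n+2$. They gave numerical evidence, for $m=n=1$, that two graphs can be necessary. See \cite{MN,BE} for later accounts of the question.

We show that in equal dimensions this is the typical situation. Let $\PP_n$ be the set of probability measures with finite fourth moment that are equivalent to Lebesgue measure, either on $\R^n$ or on a ball centered at their barycenter. We give $\PP_n$ the topology of the Wasserstein distance $W_4$, that is, of weak convergence together with convergence of fourth moments.

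\begin{theorem}\label{monge}
\emph{(a)} If $m>n$, every optimal coupling of $\mu\in\PP_m$ and $\nu\in\PP_n$ is induced by a map.

\emph{(b)} A pair $(\mu,\nu)\in\PP_n\times\PP_n$ admits an optimal map from $\mu$ to $\nu$ if and only if it admits one from $\nu$ to $\mu$. Such pairs form a closed set. If $\mu\in\PP_n$ has support $\R^n$, for instance if it is Gaussian, then the measures $\nu$ for which there is no optimal map form an open and dense subset of $\PP_n$.

\emph{(c)} Let $\mu$ be the standard Gaussian measure on $\R^n$ and let $\beta>1$. Let $\nu$ be the image of $\mu$ under the map that multiplies the first coordinate by $\beta$ wherever this coordinate is positive. Then there is no optimal map. For every $n\geq1$ there are also two smooth positive densities on closed balls of $\R^n$ with no optimal map.
\end{theorem}

Two questions are not settled here. We have no formula for the optimal coupling of Gaussian measures with general covariances. When $m=n\geq2$ and the covariances are not proportional, we do not know whether that coupling is induced by a map.

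\bigskip

The plan of the proofs comes from the work of Godoy and Salvai \cite{GS}, who compared the algebraic polar factorization of conformal and projective maps of the sphere with the one given by optimal transport. To prove optimality of a map commuting with $O(k)\times O(\ell)$, they take an invariant potential and observe that its conjugate can be computed on a single meridian, where only a monotonicity condition remains. To disprove optimality, they check that the graph is not Lagrangian for the symplectic form defined by the cost \cite{KMW}.

Their second device gives Theorem \ref{gauss}(a), once the problem is linearized. The first one leads to Theorem \ref{explicit}, but here there is a new difficulty. The linearized cost depends on an unknown matrix $M$, and a single potential has to serve for all $M$, including those without symmetry. The monotonicity condition on the meridian turns out to make the conjugate potential convex in $M^tx$ and, at the same time, concave in $|M^tx|^2$. Convexity lets us move the range of $M$ into $E$, by rearrangement on circles. Concavity then makes the singular values of $M$ equal. The definition of $\tau_\lambda$ by its level sets follows the nested solutions of Chiappori, McCann and Pass \cite{CMP}.

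Theorem \ref{monge} rests on the same symplectic form. For $m=n$ it degenerates along a quadric, and an optimal coupling is induced by a map exactly when its support stays on one side of that quadric. This adapts an argument of Gangbo and McCann \cite{GM} on transport between convex hypersurfaces. We then show that the tails of the measures generically force the support to reach the other side.

\section{Preliminaries}

\noindent\textbf{Linearization. }Translations do not change the distortion, so we always place the barycenters at the origin. Let $M_\pi=\int xy^t\,d\pi$ and let $\|\cdot\|$ be the Frobenius norm. Expanding the square, we get
\begin{equation}\label{J}
\dis(\pi)=C-4J(\pi),\qquad J(\pi)=\int|x|^2|y|^2\,d\pi+2\|M_\pi\|^2,
\end{equation}
where
\[
C=\iint|x-\bar x|^4d\mu\,d\mu+\iint|y-\bar y|^4d\nu\,d\nu-4\int|x|^2d\mu\int|y|^2d\nu .
\]
So the optimal couplings, which exist by compactness, are the maximizers of $J$. For an $m\times n$ matrix $M$ put
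\[
c_M(x,y)=|x|^2|y|^2+4\langle x,My\rangle .
\]
For every $\pi$ and $M$ we have
\begin{equation}\label{lin}
J(\pi)=\int c_M\,d\pi-2\|M\|^2+2\|M_\pi-M\|^2 .
\end{equation}
This linearization is well known, see \cite{DLV,ZGMS}. We collect its consequences.

\begin{proposition}\label{basic}
Let $\pi$ be an optimal coupling with support $\Gamma$, and put $M=M_\pi$, $c=c_M$.

\emph{(i)} The coupling $\pi$ maximizes the integral of $c$, and every maximizer $\tilde\pi$ satisfies $M_{\tilde\pi}=M$.

\emph{(ii)} If $(x_i,y_i)\in\Gamma$ for $i\in\mathbb{Z}/N\mathbb{Z}$, then $\sum_i c(x_{i+1},y_i)\leq\sum_i c(x_i,y_i)$. In particular, any two points of $\Gamma$ satisfy
\begin{equation}\label{radial}
(|x|-|\bar x|)(|y|-|\bar y|)\geq-4\|M\| .
\end{equation}

\emph{(iii)} Let $\mu\in\PP_m$ and let $\Omega$ be the interior of its support. There is a function $\phi$, locally Lipschitz on $\Omega$ and equal to a supremum of functions $c(\cdot,y)+\mathrm{const}$, such that $\phi-c(\cdot,y)$ attains its minimum at $x$ whenever $(x,y)\in\Gamma$. Hence, for $\mu$-a.e.\ $x$ and all $y$ with $(x,y)\in\Gamma$,
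\begin{equation}\label{grad}
\nabla\phi(x)=2|y|^2x+4My .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{lin}, the inequality $J(\tilde\pi)\leq J(\pi)$ reads $\int c\,d\tilde\pi+2\|M_{\tilde\pi}-M\|^2\leq\int c\,d\pi$. This gives (i).

The function $c$ is continuous, and $|c|$ is bounded by a multiple of $1+|x|^4+|y|^4$. So the first assertion of (ii) is the cyclical monotonicity of optimal plans \cite[Theorem 5.10]{Villani}. For $N=2$ it says that
\begin{equation}\label{two}
\Delta(x,y;\bar x,\bar y):=(|x|^2-|\bar x|^2)(|y|^2-|\bar y|^2)+4\langle x-\bar x,M(y-\bar y)\rangle\geq0 .
\end{equation}
Dividing by $(|x|+|\bar x|)(|y|+|\bar y|)$ we get \eqref{radial}, which is trivial if this product vanishes.

By (ii), the pairs $\big((x,|x|^2),(4My,|y|^2)\big)$ with $(x,y)\in\Gamma$ form a cyclically monotone subset of $\R^{m+1}\times\R^{m+1}$. By Rockafellar's construction \cite[Theorem 24.8]{Rock}, it lies in the subdifferential of a proper convex function $\Phi$, which is a supremum of affine functions with slopes of the form $(4My,|y|^2)$. Put $\phi(x)=\Phi(x,|x|^2)$. Only the Lipschitz property needs proof. The projection of $\Gamma$ is dense in $\Omega$, so each $x\in\Omega$ is interior to a simplex with vertices $x_i$ in that projection. The function $\Phi$ is bounded above on the simplex with vertices $(x_i,|x_i|^2)$, and it is nondecreasing in its last variable. A neighborhood of $(x,|x|^2)$ lies below this simplex. Thus $\Phi$ is bounded above, and hence Lipschitz, near $(x,|x|^2)$.
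\end{proof}

\bigskip

\noindent\textbf{Maps preserving meridians. }For a unit vector $u\in\R^n$, the role of a meridian is played by the half-space $\{(ru,x''):r>0\}$ in the source and by the ray through $u$ in the target. The following is our counterpart of the optimality criterion of \cite{GS}.

\begin{theorem}\label{meridian}
Let $\mu$ be a Gaussian measure satisfying \eqref{normal}. Let $\lambda>0$ and let $\kappa:(0,\infty)\to\R$ be continuous and strictly increasing, with $\kappa(t)\geq t^2$. For $x'\neq0$ the equation $\kappa(t)=|x|^2+2\lambda|x'|/t$ has a unique root $\tau(x)$. Put $T(x)=\tau(x)x'/|x'|$ and suppose that
\begin{equation}\label{fixed}
\int|x'|\,\tau\,d\mu=n\lambda .
\end{equation}
Then the optimal couplings of $\mu$ and $\nu=T_{\#}\mu$ are precisely those induced by $T\circ O$ with $O\in O(E)$. All of them satisfy $\|M_\pi\|^2=n\lambda^2$.
\end{theorem}

\begin{proof}
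We begin on a ray. Define
\[
\psi(t)=\int_0^t2s\,\kappa(s)\,ds,\qquad h(x,p)=\max_{t\geq0}\left\{|x|^2t^2+4pt-\psi(t)\right\}\quad(p\geq0).
\]
Since $\psi(t)\geq t^4/2$, the function $h$ is continuous, nonnegative and of polynomial growth. The derivative of the expression in braces is $2t\left(|x|^2+2p/t-\kappa(t)\right)$. For $p>0$ the last factor decreases strictly from $+\infty$ to $-\infty$. So the maximum is attained only at the root $t=t(x,p)$ of
\begin{equation}\label{root}
2p/t=\kappa(t)-|x|^2 .
\end{equation}
In particular $\tau(x)=t(x,\lambda|x'|)$ is well defined. The root is continuous and strictly increasing in $p$. By \eqref{root}, the quotient $p/t(x,p)$ is strictly increasing as well. Now
\[
\frac{\partial h}{\partial p}=4t(x,p),\qquad\frac{\partial h}{\partial(p^2)}=\frac{2t(x,p)}{p}.
\]
Thus $h$ is strictly increasing and strictly convex in $p$, and strictly concave in $p^2$.

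From $\tau^2\leq|x|^2+2\lambda|x'|/\tau$ we see that $\tau$ grows at most linearly, so $\nu$ has finite fourth moment. The identity $\psi(\tau)=|x|^2\tau^2+4\lambda|x'|\tau-h(x,\lambda|x'|)$ shows that $\psi(|y|)$ is $\nu$-integrable. Write $x'=ru$ with $r=|x'|$. Under $\mu$, the unit vector $u$ is uniformly distributed and independent of $(r,x'')$, and $\tau$ depends only on $(r,x'')$. Hence $\nu$ is centered. Moreover, by \eqref{fixed}, the coupling $\pi_0$ induced by $T$ has $M_{\pi_0}=\lambda\iota$, where $\iota:\R^n\to\R^n\oplus\R^{m-n}$ is the inclusion.

For any matrix $M$, the conjugate of the radial potential $\psi(|y|)$ can be computed on the ray through $M^tx$:
\begin{equation}\label{conj}
\max_{y\in\R^n}\left\{c_M(x,y)-\psi(|y|)\right\}=h(x,|M^tx|).
\end{equation}
The maximizer is unique if $M^tx\neq0$, and for $M=\lambda\iota$ it is $T(x)$. Put $U(M)=\int h(x,|M^tx|)\,d\mu$. By \eqref{lin} and \eqref{conj}, every coupling satisfies
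\begin{equation}\label{dual}
J(\pi)\leq U(M_\pi)-2\|M_\pi\|^2+\int\psi(|y|)\,d\nu ,
\end{equation}
with equality for $\pi=\pi_0$. We claim that
\begin{equation}\label{claim}
U(M)-2\|M\|^2\leq U(\lambda\iota)-2n\lambda^2
\end{equation}
for all $M$, with equality only if $OM=\lambda\iota$ for some $O\in O(E)$.

The function $q\mapsto h(x,|q|)$ is strictly convex on $\R^n$ and depends on $x$ only through $|x|$. So, by Lemma \ref{circles} below, it suffices to consider matrices with range in $E$. The left side of \eqref{claim} does not change when $M$ is replaced with $OM$. Since $M$ has rank at most $n$, we may then assume that $M=\iota N$ for an $n\times n$ matrix $N$. Now $|M^tx|=r|N^tu|$, and concavity in $p^2$ gives
\[
h(x,r|N^tu|)\leq h(x,\lambda r)+\frac{2r\tau(x)}{\lambda}\left(|N^tu|^2-\lambda^2\right).
\]
The mean of $|N^tu|^2$ is $\|M\|^2/n$. By independence and \eqref{fixed}, the last term has integral $2\|M\|^2-2n\lambda^2$. This proves \eqref{claim}. Equality forces $|N^tu|=\lambda$ for all $u$, that is, $N/\lambda$ is orthogonal, and the claim follows.

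By \eqref{dual} and \eqref{claim}, $T$ is optimal. So is each $T\circ O$, because $O$ is an isometry preserving $\mu$. Conversely, let $\pi$ be optimal. Then equality holds in \eqref{dual} and in \eqref{claim} with $M=M_\pi$. After applying an element of $O(E)$ to the first variable, we have $M_\pi=\lambda\iota$. Equality in \eqref{dual} says that $y$ is the maximizer in \eqref{conj} for $\pi$-a.e.\ $(x,y)$. Hence $y=T(x)$.
\end{proof}

\begin{lemma}\label{circles}
Let $\mu$ satisfy \eqref{normal}. Let $H:[0,\infty)\times\R^n\to\R$ be continuous, of polynomial growth and strictly convex in the second variable, and put $U(M)=\int H(|x|,M^tx)\,d\mu$. If the range of $M$ is not contained in $E$, there is a matrix $\tilde M$ with range in $E$ such that $\|\tilde M\|=\|M\|$ and $U(\tilde M)>U(M)$.
\end{lemma}

\begin{proof}
Let $w_i=M^te_i$ be the rows of $M$, and take $j$ with $a_j<1$ and $w_j\neq0$. Since $\dim E\geq n$, the map $E\to\R^n/\R w_j$ induced by $M^t$ has a nonzero kernel. Replacing $M$ with $OM$, $O\in O(E)$, does not change $U(M)$, $\|M\|$ or the rows with $a_i<1$. So we may assume that
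\[
w_1=(\cos\gamma)\,q,\qquad w_j=(\sin\gamma)\,q,\qquad q\neq0,\quad\sin\gamma\neq0 .
\]
Let $M_1$ be obtained from $M$ by replacing these two rows with $q$ and $0$, respectively. It has the same norm as $M$.

We compare $U(M)$ and $U(M_1)$ on each circle $(x_1,x_j)=\rho(\cos\theta,\sin\theta)$, with $\rho>0$ and the other coordinates fixed. On such a circle $|x|$ is constant and, for a fixed vector $w$,
\[
M^tx=w+\rho\cos(\theta-\gamma)\,q,\qquad M_1^tx=w+\rho\cos\theta\,q .
\]
The density of $\mu$ has the form $W(\cos\theta)$, where $W$ is even and, since $a_j<1$, strictly increasing on $[0,1]$. By strict convexity, the function
\[
G(s)=\tfrac12H(|x|,w+\rho sq)+\tfrac12H(|x|,w-\rho sq)
\]
has the same two properties. We use the substitutions $\theta\mapsto\theta+\pi$ and then $\theta\mapsto\gamma-\theta$. They show that the circle contributes to $U(M_1)-U(M)$ the amount
\begin{multline*}
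\int_0^{2\pi}\big[G(\cos\theta)-G(\cos(\theta-\gamma))\big]W(\cos\theta)\,d\theta\\
=\frac12\int_0^{2\pi}\big[G(\cos\theta)-G(\cos(\theta-\gamma))\big]\big[W(\cos\theta)-W(\cos(\theta-\gamma))\big]d\theta>0 .
\end{multline*}
So $U(M_1)>U(M)$. Each such step removes one nonzero row with $a_j<1$, and finitely many steps produce $\tilde M$.
\end{proof}

\bigskip

\noindent\textbf{The symplectic form of the linearized problem. }Write $P=|x|^2$ and $Q=|y|^2$. As in \cite{KMW,GS}, we consider the differential of $c_M$ in the first variable and its exterior derivative,
\begin{equation}\label{omega}
\alpha=Q\,dP+4\langle My,dx\rangle,\qquad\omega=d\alpha=dQ\wedge dP+4\sum_{i,j}M_{ij}\,dy_j\wedge dx_i .
\end{equation}
We need the Lagrangian condition in a form that allows $m\neq n$.

\begin{proposition}\label{isotropic}
Let $\pi$ be optimal and $M=M_\pi$. Then $\omega$ vanishes on every smooth submanifold contained in the support of $\pi$.
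\end{proposition}

\begin{proof}
Apply Proposition \ref{basic}(ii) to finer and finer subdivisions of a smooth closed curve in the submanifold. In the limit we get $\oint\alpha\leq0$, and reversing the curve gives $\oint\alpha=0$. So $\alpha$ is exact on the submanifold.
\end{proof}

The form $\omega$ pairs the two factors by the matrix $4(M+xy^t)$. If $m=n$ and $M$ is invertible, the determinant of this matrix is $4^n\det M\cdot D(x,y)$, where
\begin{equation}\label{D}
D(x,y)=1+\langle M^{-1}x,y\rangle .
\end{equation}
Thus $\omega$ is symplectic off the quadric $D=0$.

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{gauss}]
(a) Suppose that $m=n$ and $b_i=s\,a_i$ for all $i$. Minimizing the distortion amounts to maximizing the integral of $|x-\bar x|^2|y-\bar y|^2$. The map $x\mapsto\sqrt s\,x$ attains the Cauchy--Schwarz bound for this integral, and that bound depends only on the marginals. So the map is optimal.

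Conversely, let $\pi$ be Gaussian and optimal. Its support is a linear subspace $L$ that projects onto both factors, and $\omega$ vanishes on $L$ by Proposition \ref{isotropic}. In \eqref{omega}, the coefficients of $dQ\wedge dP$ are homogeneous of degree two, while the others are constant. Hence $dQ\wedge dP=0$ on $L$. Contracting with the radial vector field we get $Q\,dP=P\,dQ$ on $L$, so $Q/P$ is constant on a nonempty open subset of $L$. Since $P$ and $Q$ are nonzero nonnegative quadratic forms on $L$, it follows that $Q=sP$ on $L$ for some $s>0$. Thus $L$ is the graph of a linear similarity of $\R^m$ onto $\R^n$. Therefore $m=n$ and $b_i=s\,a_i$.

(b) The first assertion is a case of Proposition \ref{rank} below. Suppose that $T$ is a continuous optimal map, and use the notation of Proposition \ref{basic}, so that $\Gamma$ is the graph of $T$. The map $x\mapsto-T(-x)$ induces a coupling with the same matrix $M$ and the same value of $J$. By \eqref{J}, the average of the two couplings is also optimal. It must be induced by a map, so $T$ is odd. By \eqref{grad}, the locally Lipschitz function $\phi$ has a gradient that agrees a.e.\ with a continuous field. Hence $\phi$ is $C^1$.

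Let $x\in\ker M^t$ and $y=T(x)$. Each function $c(\cdot,\bar y)$ takes the same value at $x$ and $-x$, and hence so does $\phi$. Since $(-x,-y)\in\Gamma$, the function $\phi-c(\cdot,-y)$ attains its minimum at $-x$, and therefore also at $x$. Consequently
\[
2|y|^2x+4My=\nabla\phi(x)=2|y|^2x-4My .
\]
The matrix $M$ is injective by Proposition \ref{rank}, so $y=0$. Thus $T$ vanishes on $\ker M^t$, which is a nonzero subspace. Fix $(\bar x,\bar y)\in\Gamma$ with $\bar y\neq0$ and let $x\to\infty$ in this subspace. We obtain a contradiction with \eqref{radial}.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{explicit}]
We verify the hypotheses of Theorem \ref{meridian}. Under $\mu$, the variable $|x|^2+2\lambda|x'|/t$ depends continuously on $(\lambda,t)$, and its distribution function is continuous and strictly increasing on $[0,\infty)$. So $\kappa_\lambda(t)$ is well defined and continuous in $(\lambda,t)$. The set on the left side of \eqref{kappa} is contained in $\{|x'|^2\leq\kappa_\lambda(t)\}$, and $x'$ has law $\nu$. Hence $\kappa_\lambda(t)\geq t^2$.

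The main point is monotonicity. Let $F(s)=\mu\{|x''|^2\leq s\}$, so that $0\leq F<1$. The density of $|x'|$ is proportional to $r^{n-1}e^{-r^2/2}$. Substituting $r=tz$, we see that \eqref{kappa} is equivalent to $I(t,\kappa_\lambda(t))=0$, where
\[
I(t,k)=\int_0^\infty z^{n-1}e^{t^2(1-z^2)/2}\left[F(k-2\lambda z-t^2z^2)-\mathbf 1_{\{z<1\}}\right]dz .
\]
The bracket is nonincreasing in $t$. For $z<1$ it is negative, and the exponential increases strictly with $t$. For $z>1$ it is nonnegative, and the exponential decreases with $t$. So $I$ is strictly decreasing in $t$. As $I$ is nondecreasing in $k$, the function $\kappa_\lambda$ is strictly increasing.

It follows that $\tau_\lambda$ is well defined and continuous in $\lambda$. Also, $\tau_\lambda(x)\leq t$ exactly when $|x|^2+2\lambda|x'|/t\leq\kappa_\lambda(t)$. By \eqref{kappa}, $\tau_\lambda$ has the law of $|y|$. It is independent of the uniform vector $x'/|x'|$, so the map $\tau_\lambda(x)x'/|x'|$ pushes $\mu$ forward to $\nu$, for every $\lambda$.

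Put $g(\lambda)=\frac1n\int|x'|\tau_\lambda\,d\mu$. Both factors in the integrand have the law of $|y|$, whatever $\lambda$ is. Hence $g$ is continuous, by uniform integrability, and $g\leq1$, by the Cauchy--Schwarz inequality. Moreover $g\geq t_0^2/2$, where $t_0>0$ is defined by $\nu\{|y|\leq t_0\}=1/4$. So $g$ has a fixed point $\lambda\in(0,1]$, which is condition \eqref{fixed}. Now Theorem \ref{meridian} applies. It also shows that the fixed point is unique, since any fixed point satisfies $n\lambda^2=\|M_\pi\|^2$ for every optimal $\pi$.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{monge}]
Part (a) is contained in Proposition \ref{rank} below.

(b) The first assertion follows from Proposition \ref{sign} below. To prove closedness, let $(\mu_k,\nu_k)\to(\mu,\nu)$ in $\PP_n\times\PP_n$, and let $\pi_k$ be optimal couplings induced by maps. A subsequence converges in $W_4$ to a coupling $\pi$ of $\mu$ and $\nu$. The distortion is continuous for $W_4$. By gluing, every coupling of $\mu$ and $\nu$ is a $W_4$-limit of couplings of $\mu_k$ and $\nu_k$. So $\pi$ is optimal. The matrices $M_{\pi_k}$ converge to $M_\pi$, which is invertible by Proposition \ref{rank}. Thus the condition that $D\geq0$ on the support passes to the limit, and $\pi$ is induced by a map by Proposition \ref{sign}.

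Next we prove density. Put $p(s)=\mu\{|x|>s\}$, which is positive for all $s$. For each $\varepsilon\in(0,1)$ there are arbitrarily large $s$ with
\[
p\big(s+p(s)^{1/8}\big)\geq(1-\varepsilon)p(s).
\]
Indeed, otherwise $p$ would decrease geometrically along an orbit of $s\mapsto s+p(s)^{1/8}$. This orbit would be bounded, and $p$ would vanish at its limit. So we can choose $s_j\to\infty$ such that, with $p_j=p(s_j)$ and $\eta_j=p_j^{1/8}$,
\[
p(s_j+\eta_j)/p_j\to1\qquad\text{and}\qquad p_{j+1}/p_j\to0 .
\]
Passing to a subsequence, we may also assume that the law of $x/|x|$, conditioned on $|x|>s_j$, converges to a probability measure $\sigma$ on the unit sphere.

Let $L_j=p_j^{-1/5}$, and let $v_j$ run cyclically through the vectors $\pm e_1,\dots,\pm e_n$. Let $\xi_j$ be the uniform probability measure on the unit ball $B_j$ centered at $L_jv_j$. Take $\nu_0$ with positive density on $\R^n$ and $\nu_0\{|y|>t\}=o(t^{-5})$. Such measures are dense in $\PP_n$. For large $k$ put
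\[
\nu=\Big(1-\sum_{j\geq k}p_j\Big)\nu_0+\sum_{j\geq k}p_j\,\xi_j .
\]
Since $\sum p_jL_j^4<\infty$, this measure belongs to $\PP_n$ and tends to $\nu_0$ as $k\to\infty$. We fix $k$ and show that there is no optimal map from $\mu$ to $\nu$.

We translate $\nu$, together with the balls $B_j$, so that it is centered. As $j\to\infty$ we still have $y/L_j-v_j\to0$ uniformly for $y\in B_j$, and
\[
p_j\leq\nu(B_j)\leq\nu\{|y|>L_j/2\}=(1+o(1))\,p_j .
\]
Let $\pi$ be optimal, with support $\Gamma$ and matrix $M$. Note that $\eta_jL_j\to\infty$. So for large $j$, by \eqref{radial}, $\Gamma$ cannot meet both of the sets
\[
\{|x|>s_j+\eta_j,\ |y|\leq L_j/2\}\qquad\text{and}\qquad\{|x|\leq s_j,\ y\in B_j\}.
\]
Whichever it misses, we obtain $\pi\{|x|>s_j,\ y\in B_j\}\geq(1-o(1))\,p_j$. In other words, given $|x|>s_j$, the probability that $y\in B_j$ tends to one.

If $\pi$ were induced by a map, we would have $1+\langle M^{-1}x,y\rangle\geq0$ on $\Gamma$, by Proposition \ref{sign}. Divide by $|x|L_j$ and let $j\to\infty$ through the indices with a given value $v_j=v$. We get $\langle M^{-1}u,v\rangle\geq0$ for $\sigma$-a.e.\ $u$. This holds for all $v=\pm e_i$, so $M^{-1}u=0$ for $\sigma$-a.e.\ unit vector $u$, which is absurd.

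(c) Choose $1<\theta_1<\theta_2<\beta$ and $\theta_2/\beta<\theta_3<1$, and then $\varepsilon>0$ with $\theta_1^2(1-\varepsilon^2)>1$. After centering, the logarithm of the density of $\nu$ is
\[
-\tfrac12|y|^2+\tfrac12(1-\beta^{-2})\max(y_1,0)^2+O(1+|y|).
\]
Hence, as $t\to\infty$,
\[
\nu\{|y|>t\}\geq e^{-t^2/(2\beta^2)-O(t)},\qquad\nu\{|y|>t,\ y_1\leq\varepsilon|y|\}\leq e^{-(1-\varepsilon^2)t^2/2+O(t)} .
\]
Suppose that there is an optimal map, so that $D\geq0$ on the support $\Gamma$ of its coupling. Let $V$ be the open cone of those $x\neq0$ for which $M^{-1}x/|M^{-1}x|$ is at distance less than $\varepsilon/2$ from $-e_1$. Let $(x,y)\in\Gamma$ with $x\in V$ and with $|x|,|y|$ large. Then $D\geq0$ gives $y_1\leq\varepsilon|y|/2+1\leq\varepsilon|y|$.

For large $s$, the mass $\mu(V\cap\{|x|>s\})=e^{-s^2/2+O(s)}$ exceeds $\nu\{|y|>\theta_1s,\ y_1\leq\varepsilon|y|\}$. So $\Gamma$ has a point with $|x|>s$ and $|y|\leq\theta_1s$. Also, $\nu\{|y|>\theta_2s\}$ exceeds $\mu\{|x|>\theta_3s\}$. So $\Gamma$ has a point with $|\bar x|\leq\theta_3s$ and $|\bar y|>\theta_2s$. These two points violate \eqref{radial} when $s$ is large.

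Finally, the measures with a smooth positive density on a closed ball centered at their barycenter are dense in $\PP_n$. To see this, truncate, mollify, and mix with a small multiple of the uniform measure on a large ball with the same barycenter. The pairs without an optimal map form a nonempty open set, so this set contains a pair of such measures.
\end{proof}

\bigskip

It remains to prove the two propositions used above.

\begin{proposition}\label{rank}
Let $m\geq n$ and let $\pi$ be an optimal coupling of $\mu\in\PP_m$ and $\nu\in\PP_n$. Then $M=M_\pi$ has rank $n$. If $m>n$, then $\pi$ is induced by a map.
\end{proposition}

\begin{proof}
If the rank is less than $n$, there are unit vectors $e,f$ with $M^te=0$ and $Mf=0$. Let $x_+$ and $x_-$ denote $x$ and its mirror image in $e^\perp$, labeled so that $\langle x_+,e\rangle\geq0$. Define $y_\pm$ in the same way, using $f$. The function $c_M$ takes the same value at the four points $(x_\pm,y_\pm)$. If $\rho$ is the density of $\mu$, put $p(x)=\rho(x_+)/(\rho(x_+)+\rho(x_-))$, and define $q(y)$ similarly from $\nu$. By the definition of $\PP_m$ and $\PP_n$, we have $0<p,q<1$ almost everywhere.

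Draw $(x,y)$ according to $\pi$ and then draw new signs, choosing $x_+$ with probability $p(x)$ and $y_+$ with probability $q(y)$. However the two choices are correlated, the result is a coupling of $\mu$ and $\nu$ with the same integral of $c_M$. So its matrix is $M$, by Proposition \ref{basic}(i). We can choose $(x_+,y_+)$ with probability $\min(p,q)$, or else with probability $pq$. For these two couplings, the integrals of $\langle x,e\rangle\langle y,f\rangle$ differ by
\[
4\int|\langle x,e\rangle\langle y,f\rangle|\,\big(\min(p,q)-pq\big)\,d\pi>0 .
\]
But both integrals equal $\langle e,Mf\rangle$, a contradiction.

If $m>n$, almost every $x$ lies outside the range of $M$. Then \eqref{grad} determines $|y|^2$ and $My$, and hence $y$.
\end{proof}

\begin{proposition}\label{sign}
Let $\pi$ be an optimal coupling of $\mu,\nu\in\PP_n$ with support $\Gamma$, and define $D$ by \eqref{D} with $M=M_\pi$. Then $\pi$ is induced by a map from $\mu$ to $\nu$ if and only if $D\geq0$ on $\Gamma$. The same holds for maps from $\nu$ to $\mu$.
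\end{proposition}

\begin{proof}
Exchanging the two spaces replaces $M$ with $M^t$ and does not change $D$. So the last assertion follows from the first one. We write $v=M^{-1}x$.

Suppose that $D\geq0$ on $\Gamma$. Let $x$ be a point at which \eqref{grad} holds, and suppose that $(x,y),(x,\bar y)\in\Gamma$ with $y\neq\bar y$. Then
\[
y-\bar y=-\tfrac12\left(|y|^2-|\bar y|^2\right)v ,
\]
and in particular $|y|\neq|\bar y|$. Taking the inner product with $y+\bar y$, we get $D(x,y)+D(x,\bar y)=0$. So both terms vanish, and $y-\bar y$ is orthogonal to $v$. This is impossible, because it is a nonzero multiple of $v$. Hence $\pi$ is induced by a map.

Conversely, suppose that $\pi$ is induced by $T$ and that $D<0$ at some point of $\Gamma$. By Lusin's theorem, there is a compact set $K$ of positive Lebesgue measure on which $T$ is continuous, $(x,T(x))\in\Gamma$ and $D(x,T(x))<0$. For $x\in K$ we have $v\neq0$. We reflect $T(x)$ in the hyperplane $D(x,\cdot)=0$, that is, we put
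\[
S(x)=T(x)+\tfrac12\delta(x)\,v,\qquad\delta(x)=-4D(x,T(x))/|v|^2>0 .
\]
A direct computation gives $|S(x)|^2=|T(x)|^2-\delta(x)$. It follows that, for all $z\in\R^n$,
\begin{equation}\label{mirror}
c_M(z,S(x))-c_M(z,T(x))=\delta(x)\left(|x|^2-|z-x|^2\right).
\end{equation}
The quantity $\Delta$ in \eqref{two} equals $c_M(x,y)+c_M(\bar x,\bar y)-c_M(x,\bar y)-c_M(\bar x,y)$. So \eqref{two} and \eqref{mirror} yield
\begin{align}
\Delta(x,S(x);\bar x,\bar y)&\geq\delta(x)\,|x-\bar x|^2&&(x\in K,\ (\bar x,\bar y)\in\Gamma),\label{m1}\\
\Delta(x,S(x);\bar x,S(\bar x))&\geq(\delta(x)+\delta(\bar x))\,|x-\bar x|^2&&(x,\bar x\in K).\label{m2}
\end{align}

The left side of \eqref{m2} is at most a constant times $|x-\bar x|\,|S(x)-S(\bar x)|$, and $\delta$ has a positive minimum on $K$. So $S$ has a Lipschitz inverse, and the compact set $S(K)$ has positive Lebesgue measure. Since $|S|<|T|$ on $K$ and $\nu\in\PP_n$, we conclude that $\nu(S(K))>0$.

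Hence there is a point $(\bar x,T(\bar x))\in\Gamma$ with $T(\bar x)=S(x)$ for some $x\in K$. For this point the left side of \eqref{m1} vanishes, so $\bar x=x$. Then $T(x)=S(x)$, which contradicts $\delta(x)>0$.
\end{proof}

\end{document}
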